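\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\sm}{\mathsf m}
\newcommand{\sX}{\mathsf X}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
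\newcommand{\gap}{\operatorname{gap}}

\title{Fractional noise synchronizes if and only if\\ the top Lyapunov exponent is nonpositive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider dissipative stochastic differential equations with nondegenerate additive fractional Brownian noise of arbitrary Hurst index and intensity. We prove that the random attractor is a single point if and only if the top Lyapunov exponent is nonpositive, and that weak synchronization is equivalent to the same condition. The main part is the critical case of a vanishing exponent, which we settle without the Markov property and without any nondegeneracy hypothesis on the linearized flow. An explicit planar family shows that the critical case occurs for every Hurst index.
\end{abstract}

\tableofcontents

\section{Introduction}
This work determines when the solutions of the stochastic differential equation (SDE)
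\begin{equation}\label{sde}
\dd Y_t=F(Y_t)\,\dd t+\sigma\,\dd B^H_t,\qquad Y_0=x\in\R^d,
\end{equation}
forget their initial condition if they are all driven by the same noise path. Here $B^H$ is a $d$-dimensional fractional Brownian motion (fbm) with Hurst index $H\in(0,1)$, the matrix $\sigma$ is invertible and $F$ is dissipative.

Building on Hairer's ergodic theory for \eqref{sde} \cite{Hai05}, Blessing Neam\c tu and Ghani Varzaneh constructed the top Lyapunov exponent $\lambda_1$ and showed that it is negative for large noise if $F$ is strictly monotone outside a ball \cite{BG25}. In \cite{BG26} they obtained \emph{weak synchronization}, by which they mean that the invariant measure, conditioned on the noise, is a Dirac mass. Their proof needs $\lambda_1<0$, the monotonicity of $F$ outside a ball, and an upper bound on the invariant mass of a larger ball. It does not show that the attractor is a point. They ask whether the mass condition is needed and which pairs $(F,\sigma)$ synchronize, and they expect chaos when $\lambda_1>0$.

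\paragraph{Main result}
We give a necessary and sufficient condition.

\begin{theorem}\label{main}
Let $H\in(0,1)$ and let Assumption \ref{ass} hold. Then the following are equivalent.
\begin{itemize}
\item[(a)] $\lambda_1\le0$.
\item[(b)] The pullback attractor of \eqref{sde} is almost surely a single point.
\item[(c)] Weak synchronization in the sense of \cite{BG26} holds.
\item[(d)] The distance between the solutions from any two points $x,y\in\R^d$ tends to zero in probability.
\end{itemize}
\end{theorem}

Assumption \ref{ass} consists of the dissipativity condition of \cite{Hai05,BG26} and the boundedness of $DF$ and $D^2F$. The heart of the theorem is that (b) holds when $\lambda_1=0$. In that case the stable manifold theorem is not available for the top exponent, and for $H\ne1/2$ there is no Markov two-point motion whose null recurrence one could study. The critical case does occur: in Theorem \ref{example} we exhibit, for every $H$ and $\sigma$, a transition from chaos to synchronization that passes through $\lambda_1=0$.

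We prove that a nontrivial attractor forces $\lambda_1>0$. To this end we split the fbm into independent bridges on unit intervals and an environment that carries the long memory. On a positive fraction of the intervals, the bridge can be exchanged for one that contracts the whole attractor and leaves the endpoint of a reference solution unchanged. Doing this with probability $k^{-3/5}$ on the $k$-th interval changes the law of the system only by a density with finite moments, but gains a contraction of at least $\exp(-n^{1/3})$ in $n$ steps. We use this twice. Forward in time, the gain absorbs the nonlinear errors. Together with the stationarity of the attractor, this shows that the derivative of the flow from time $-n$ to time $0$ has norm at least $\exp(-n^{1/4})$. Backward in time, the gain improves this bound to $\exp(n^{1/3}/2)$. Such growth is only possible if $\lambda_1>0$.

\paragraph{Literature}
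For Brownian noise, Flandoli, Gess and Scheutzow \cite{FGS17} deduce synchronization from $\lambda_1<0$ and suitable controllability properties. For general random dynamical systems the sign of $\lambda_1$ does not decide synchronization in either direction \cite{SV17}. The closest earlier result on $\lambda_1=0$ is due to Baxendale \cite{Bax91}, who obtains a Dirac statistical equilibrium for Brownian flows on compact manifolds under H\"ormander-type and controllability conditions; see \cite{New14} for a discussion. Cranston, Gess and Scheutzow \cite{CGS16} treat isotropic flows, and Goverse, Homburg and Lamb \cite{GHL25} random circle endomorphisms. These works rely on the Markov property and concern pairs of points rather than the whole attractor. For independent random diffeomorphisms, the failure of (c) when $\lambda_1>0$ follows from the work of Ledrappier and Young \cite{LY88}. We know of no earlier treatment of the critical case for fractional noise.

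We borrow several ideas. The labelling of time intervals is a Nummelin splitting \cite{Num78}. Square summable changes of measure are used to remove moving boundaries in persistence problems, see \cite{AD13}. The passage from growth to linear growth follows Kesten \cite{Kes75}, and the lower bound on $\lambda_1$ in our example uses Virtser's method \cite{Vir79,Gol20}.

\paragraph{Structure of the paper}
Section \ref{s:prel} recalls the setting, decomposes the noise and provides two control lemmas. Section \ref{s:blocks} constructs the exchangeable intervals and estimates products of derivatives. Theorem \ref{main} is proved in Section \ref{s:sync}. Section \ref{s:app} contains the example and Section \ref{s:out} some open questions. A minorization lemma is deferred to Appendix \ref{s:appendix}.

\section{Preliminaries}\label{s:prel}
\subsection{Notations}
We write $\BB_r$ for the closed Euclidean ball of radius $r$ around the origin, in any dimension, and $\fu$ for the uniform distribution on $\BB_1\subset\R^d$. The $H/2$-H\"older seminorm of a function $e$ on $[0,1]$ is $[e]$. For a function on $\R$, the same symbol denotes the supremum of these seminorms over the intervals $[n,n+1]$, $n\in\Z$. We call $[n,n+1]$ \emph{block} $n$. A bound involving $C_p$ is claimed for every $p\ge2$, with a constant $C_p$ that may change from line to line.

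\subsection{SDEs driven by fractional Brownian motion}
\begin{assumption}\label{ass}
The matrix $\sigma$ is invertible, $F\in C^2(\R^d,\R^d)$ has bounded first and second derivatives, and there are $C_1,C_2>0$ with
\begin{equation}\label{diss}
\langle F(x)-F(y),x-y\rangle\le C_1-C_2|x-y|^2,\qquad x,y\in\R^d.
\end{equation}
\end{assumption}

Put $\kappa=\sup\|DF\|$ and $D_0=\sqrt{C_1/C_2}$. Let $B=B^H$ be two-sided, and let $\Phi_{s,t}$ be the flow of diffeomorphisms generated by \eqref{sde}. We use the following facts from \cite{Hai05,BG25}, in the form given in \cite[Sections 2 and 3]{BG26}.
\begin{itemize}
\item There is a pullback attractor. This is a stationary family of compact sets $\cA_t$, depending only on the increments of $B$ before time $t$, such that $\Phi_{s,t}(\cA_s)=\cA_t$ and, for compact $Q$, almost surely $\sup_{x\in Q}\operatorname{dist}(\Phi_{s,t}(x),\cA_t)\to0$ as $s\to-\infty$.
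\item The Feller semigroup describing the solution together with the past of the noise has a unique invariant measure. Its disintegration is a stationary family of random probability measures $\mu_t$, depending only on the increments of $B$ before time $t$, with $(\Phi_{s,t})_*\mu_s=\mu_t$. Statement (c) means that $\mu_0$ is almost surely a Dirac mass.
\item Let $X_0$ have conditional law $\mu_0$ given the noise, and put $X_t=\Phi_{0,t}(X_0)$ for $t\in\R$. Then $X$ and the increments of $B$ are jointly stationary, and ergodic under every nonzero time shift. The limit $\lambda_1=\lim_{t\to\infty}t^{-1}\log\|D\Phi_{0,t}(X_0)\|$ exists almost surely and is constant.
\end{itemize}
By \eqref{diss}, the difference $z_t$ of two solutions satisfies
\begin{equation}\label{diff}
|z_t|^2\le D_0^2+e^{-2C_2t}(|z_0|^2-D_0^2).
\end{equation}
Together with stationarity this gives $\operatorname{diam}\cA_t\le D_0$. Since $X$ is stationary and compact sets are attracted, we also have $X_t\in\cA_t$ almost surely.

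\subsection{Fractional Brownian motion}\label{s:fbm}
We use a continuous wavelet representation. Fix a nonzero $\psi\in C_c^\infty((0,1))$ with $\psi\ge0$, and an $\R^d$-valued white noise $W$ on $\R\times(0,\infty)$. For a suitable $c_H>0$,
\[
B_t=c_H\iint\Big[\psi\Big(\frac{t-u}r\Big)-\psi\Big(\frac{-u}r\Big)\Big]r^{H-1}\,W(\dd u,\dd r)
\]
is an fbm. Indeed, the increments are stationary, and each coordinate has variance $c_H^2|t|^{2H}\int r^{2H-1}\|\psi(\cdot+1/r)-\psi\|_{L^2}^2\,\dd r<\infty$.

We partition the half-plane as follows. For $n\in\Z$ let $T_n=\{u\ge n,\ u+r\le n+1\}$. For a dyadic interval $I=[k2^j,(k+1)2^j)$ let $T_I=I\times(2^{j-1},2^j]$ if $j\ge1$, and $T_I=(I\times(0,1])\setminus T_k$ if $j=0$. Let $\beta_n(t)$ and $Y_I(t)$ be the integrals of $c_H\psi((t-u)/r)r^{H-1}$ against $W$ over $T_n$ and $T_I$. These are independent continuous Gaussian processes.

The \emph{bridge} $\beta_n$ vanishes outside $(n,n+1)$. We regard it as a function on $[0,1]$, so that the $\beta_n$ are i.i.d. The process $Y_I$ vanishes outside $I^+=[k2^j,(k+2)2^j)$. By scaling and Fernique's theorem, $|I|^{1-H}[Y_I]$ has Gaussian tails, uniformly in $I$. For $t\in[0,1]$,
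\[
B_{n+t}-B_n=e_n(t)+\beta_n(t),\qquad e_n(t)=\sum_{I:\,n\in I^+}\big(Y_I(n+t)-Y_I(n)\big).
\]
The sum has two terms of each length $|I|$, and the sequence $(X_n,e_n,\beta_n)$ is stationary. We call $\cY=\sigma(Y_I:I\text{ dyadic})$ the \emph{environment}.

Let $U_n,U_n'$, $n\in\Z$, be uniform on $[0,1]$ and independent of each other and of everything else. Set
\[
\cF_n=\sigma\big(Y_I:\inf I\le n;\ \ X_k:k\le n;\ \ \beta_k,U_k,U_k':k<n\big).
\]
The $Y_I,\beta_k,U_k,U'_k$ that are not listed here are independent of $\cF_n$. Indeed, given $W$ the variable $X_n$ has law $\mu_n$, which does not involve them, and the earlier $X_k$ are recovered from $X_n$ by the inverse flow. In particular, \emph{given $\cY$, the sequence $(X_n)$ is a Markov chain driven by the i.i.d.\ bridges}.

Next we single out times at which the past exerts only a bounded influence on the future. Put
\[
l_I=(1+[Y_I])\,\mathbf 1\{[Y_I]>K_0|I|^{-(1-H)/2}\},\qquad L_n=\sum_{I:\,n\in I^+}l_I .
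\]
Every moment of $l_I$ decays faster than any power of $|I|$. We fix $K_0$ so large that $\E L_n\le1/8$. Then $[e_n]\le K_1+L_n$, where $K_1=2K_0\sum_j2^{-j(1-H)/2}$. Applying \eqref{diss} to $X_t-\sigma(B_t-B_n)$, we find $\vartheta<1$ and $C_0\ge1$ with $|X_{n+1}|\le\vartheta|X_n|+C_0(1+[e_n]+\|\beta_n\|_\infty)$. Hence
\[
|X_n|\le Z_n:=C_0\sum_{i<n}\vartheta^{n-1-i}\big(1+[e_i]+\|\beta_i\|_\infty\big).
\]

\begin{definition}
The time $n$ is \emph{fresh} if $L_n=0$ and $Z_n\le R$, where $R\ge K_1$ is fixed in the next lemma. A bound for $\P_t$ is claimed both for $\P$ and for $\P(\cdot\mid\cF_t)$ on the event that $t$ is fresh.
\end{definition}

\begin{lemma}\label{fresh}
If $R$ is large enough, then for all integers $n\ge t$ and $m\ge1$,
\[
\P_t\big([n,n+m)\text{ contains fewer than $m/2$ fresh times}\big)\le C_pm^{-p}.
\]
\end{lemma}
\begin{proof}
If $t$ is fresh, then only intervals with $\inf I>t$ contribute to $L_i$ for $i\ge t$, and these are independent of $\cF_t$. Consider weights $c_i\in[0,1]$, $i\ge t$, with $\sum c_i\le m$. Then $\sum c_iL_i=\sum_Ia_Il_I$, where $a_I\le2|I|$ and $\sum_{|I|=2^j}a_I\le2m$. This sum has conditional mean at most $m/8$. By the Marcinkiewicz--Zygmund inequality, its deviation from the mean has $L^p$ norm at most $C_p(\sum a_I^2\|l_I\|_p^2)^{1/2}\le C_p\sqrt m$. The same argument applies to $\sum c_i\|\beta_i\|_\infty$. So, outside an event of probability $C_pm^{-p}$,
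\[
\sum c_iL_i\le m/4,\qquad\sum c_i\|\beta_i\|_\infty\le Cm.
\]
Taking $c_i=\mathbf 1_{[n,n+m)}(i)$ shows that at most $m/4$ times in the window have $L_i\neq0$. Taking $c_i=(1-\vartheta)\sum_{k\in[n,n+m),\,k>i}\vartheta^{k-1-i}$ gives $\sum_{k\in[n,n+m)}Z_k\le C'(R+m)$, with $C'$ independent of $R$. For $R\ge8C'$ and $m\ge8C'$, at most $m/4$ of these $Z_k$ exceed $R$. The unconditional bound is the same computation with $t=-\infty$.
\end{proof}

\subsection{Controlling differences of solutions}
For an integrable path $w:[0,t]\to\R^d$, let $\Psi^w$ be the time-$t$ map of
\[
\dot z=F(w_s+z)-F(w_s),
\]
and put $J^w=D\Psi^w(0)$. By \eqref{diff}, $\Psi^w$ maps $\BB_{D_0}$ into itself. For fixed $t$, the map $w\mapsto D\Psi^w(z)$ is Lipschitz on $L^1$, uniformly in $z$. We write $\Psi_n$ and $J_n$ for these objects when $w=X_{n+\cdot}$ on $[0,1]$. Thus $\Psi_n(\cA_n-X_n)=\cA_{n+1}-X_{n+1}$.

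\begin{lemma}\label{contract}
For every $\ell>0$ there is a piecewise constant path $w$ on $[0,\ell]$ such that $\|D\Psi^w(z)\|\le e^{-C_2\ell/3}$ for all $|z|\le D_0$.
\end{lemma}
\begin{proof}
Let $|v|=1$. By \eqref{diss}, the mean of $\langle DF(\cdot)v,v\rangle$ over any segment of length $2D_0$ in direction $v$ is at most $-\frac34C_2$. Translating a large ball by at most $3D_0$ barely changes the mean of $DF$ over it. So the mean of $\langle DF(\cdot+z)v,v\rangle$ over a large ball is at most $-\frac23C_2$ for all $|z|\le D_0$. Passing to Riemann sums, we get points $u_1,\dots,u_N$ with
\[
\frac1N\sum_i\langle DF(u_i+z)v,v\rangle\le-\frac{C_2}2,\qquad|z|\le D_0,\ |v|=1.
\]
Let $w$ cycle through these points with a short period $h$, staying for time $h/N$ at each. Over one period the derivative is multiplied by $\mathrm{Id}+\frac hN\sum_iDF(u_i+z)+O(h^2)$ for some $|z|\le D_0$. This matrix has norm at most $1-hC_2/2+O(h^2)$.
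\end{proof}

The set $\cK_\rho=\{(x,e):|x|\le\rho,\ e(0)=0,\ [e]\le\rho\}$ is compact in $\R^d\times C[0,1]$. For $(x,e)\in\cK_\rho$ and $b\in L^1[0,1]$, define $w$ and $\sX$ by
\begin{equation}\label{block}
w_t=x+\int_0^tF(w_s)\,\dd s+\sigma\big(e(t)+b(t)\big),\qquad\sX=x+\sigma e(1)+\int_0^1F(w_s)\,\dd s.
\end{equation}
The map $b\mapsto w$ is a bi-Lipschitz bijection of $L^1$, and its inverse depends continuously on $(x,e)$. For $(x,e,b)=(X_n,e_n,\beta_n)$ we get $w=X_{n+\cdot}$ and $\sX=X_{n+1}$. We write $\P^{x,e}$ for probabilities in \eqref{block} with $b=\beta_0$.

\begin{lemma}\label{minor}
Let $w^0$ be piecewise constant on $[0,1]$, and let $\gamma>\sup_{|z|\le D_0}\|D\Psi^{w^0}(z)\|$. For every $\rho$ there is $c_\rho>0$ such that
\[
\P^{x,e}\Big(\sX\in\cdot\,,\ \sup_{|z|\le D_0}\|D\Psi^w(z)\|\le\gamma\Big)\ge c_\rho\,\fu(\cdot),\qquad(x,e)\in\cK_\rho.
\]
\end{lemma}
\begin{proof}
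For $u\in\R^d$ and $h\in(0,1)$, let $w^u$ equal $w^0$ on $[0,1-h]$ and $u/h$ on $(1-h,1]$. Then $D\Psi^{w^u}=D\Psi^{w^0}+O(h)$, uniformly in $u$. By \eqref{diss},
\[
\langle hF(u/h),u\rangle\le C_1+|F(0)||u|-C_2|u|^2 .
\]
So there is $\rho'$, independent of $h$, such that the endpoint of $w^u$ satisfies $\langle z-\sX,u\rangle\ge1$ whenever $|u|=\rho'$ and $|z|\le1$. Fix $h$ small and let $b_{x,e,u}$ be the input that produces $w^u$. On a small $L^1$-ball around this input we still have $\langle z-\sX,u\rangle>0$ and $\sup\|D\Psi^w\|\le\gamma$. Now apply Lemma \ref{cover} to the map $-\sX$.
\end{proof}

\section{Regular blocks and products of derivatives}\label{s:blocks}
In this section and in Subsections \ref{s:trials} and \ref{s:pos}, \emph{we assume that the attractor is not almost surely a point}.

\subsection{Reduction to an irreducible quotient}
Let $\fg$ be the real Lie algebra generated by the matrices $DF(x)$. Choose a composition series $0=V_0\subset V_1\subset\dots\subset\C^d$ for its action on $\C^d$. The difference of two solutions solves a linear equation whose coefficient is an average of matrices $DF(x)$. So the events $\{\cA_t-\cA_t\subset V_j\}$ do not depend on $t$, and by ergodicity they have probability zero or one. Let $j\ge1$ be the smallest index for which the probability is one. Let $\pi:V_j\to V=V_j/V_{j-1}$ be the projection, and give $V$ the quotient Hermitian norm. Then
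\begin{equation}\label{r}
r_t=\sup_{y\in\cA_t}|\pi(y-X_t)|\quad\text{is stationary, and}\quad0<r_t\le D_0\ \text{ a.s.}
\end{equation}
For a matrix $M$ preserving the series, $\|M\|_V\le\|M\|$ is the norm of the induced operator on $V$.

\begin{lemma}\label{quot}
Let $z\in V_j\cap\R^d$ and $w\in L^1[0,t]$. Then $\Psi^w(z)\in V_j$ and
\[
|\pi\Psi^w(z)|\le\sup_{|y|\le|z|}\|D\Psi^w(y)\|_V\,|\pi z|,\qquad|\pi\Psi^w(z)-J^w\pi z|\le C_*|\pi z|^2,
\]
where $C_*$ depends only on $F$ and $t$.
\end{lemma}
\begin{proof}
The first two claims follow from $\Psi^w(z)=\int_0^1D\Psi^w(sz)z\,\dd s$. Differentiating the inclusion $DF(x)V_i\subset V_i$ in $x$ shows that the symmetric, complex bilinear extension of $D^2F(x)$ maps $\C^d\times V_i$ into $V_i$, for every $i$. Splitting $z$ orthogonally along $V_{j-1}$, we get $|\pi D^2F(x)[z,z]|\le C|\pi z|^2$. Taylor's formula and Gr\"onwall's inequality give the last claim.
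\end{proof}

Let $\fg_0$ be the ideal of $\fg$ generated by the differences $DF(x)-DF(y)$. Let $k_0$ be its dimension and $G_0$ the corresponding connected Lie subgroup. We have $k_0\ge1$, since otherwise $F$ is affine and contracting. Moreover $\fg=\fg_0+\R DF(0)$, so that $[\fg,\fg]\subset\fg_0$.

For two paths $w,w'$ on $[0,t]$, let $M_s(\cdot)$ be the fundamental solution with coefficient $(1-s)DF(w)+sDF(w')$. Then
\[
M_s(t)^{-1}\partial_sM_s(t)=\int_0^tM_s(u)^{-1}\big(DF(w'_u)-DF(w_u)\big)M_s(u)\,\dd u\in\fg_0 .
\]
Hence all $J^w$ lie in the coset $e^{tDF(0)}G_0$. In the left-invariant metric of this coset,
\begin{equation}\label{intr}
\operatorname{dist}(J^w,J^{w'})\le C\|DF(w)-DF(w')\|_{L^1}.
\end{equation}

\begin{lemma}\label{chart}
There are $t_0,r,\alpha>0$, $C_g\ge1$ and piecewise constant paths $w^\theta$ on $[0,t_0]$, depending continuously in $L^1$ on $\theta\in\BB_{3r}\subset\R^{k_0}$, with the following properties. The map $g(\theta)=J^{w^\theta}$ is an analytic chart of $e^{t_0DF(0)}G_0$. For $\theta$ uniform on $\BB_r$ and all nonzero $A,A'\in\operatorname{End}(V)$,
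\begin{equation}\label{small}
\E\Big[\Big(\frac{\|A\|\,\|A'\|}{\|Ag(\theta)A'\|}\Big)^\alpha\Big]\le C_g.
\end{equation}
\end{lemma}
\begin{proof}
The pairs $(DF(x),1)$ generate a Lie subalgebra of $\mathfrak{gl}_d\oplus\R$ of dimension $k_0+1$. By the proof of Krener's theorem \cite[Theorem 8.1]{AS04}, there are points $x_0,\dots,x_{k_0}$ for which
\[
s\mapsto\Big(e^{s_{k_0}DF(x_{k_0})}\cdots e^{s_0DF(x_0)},\ \sum_is_i\Big)
\]
has rank $k_0+1$ at some point with positive coordinates. Keeping $\sum s_i=t_0$ fixed near this point gives the chart.

A complex Lie algebra that acts faithfully and irreducibly is the sum of its derived algebra and scalars \cite[Section 19.1]{Hum72}. So $[\fg,\fg]$, and with it $G_0$, acts irreducibly on $V$. Consequently, for unit vectors $v,v'\in V$, the analytic function $f(\theta)=\langle g(\theta)v,v'\rangle$ does not vanish identically near $0$. By compactness in $(v,v')$, there are $N\ge1$ and $c,r>0$ such that the real or imaginary part of each such $f$ has a directional derivative of order at most $N$ with modulus at least $c$ on $\BB_r$. Van der Corput's sublevel set estimate gives $\P(|f(\theta)|\le h)\le Ch^{1/N}$. Finally, $\|Ag(\theta)A'\|\ge\|A\|\|A'\||f(\theta)|$ if $v$ and $v'$ are leading singular vectors of $A'$ and $A$. So \eqref{small} holds with $\alpha=1/(2N)$.
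\end{proof}

\subsection{Regular blocks}
Put $\Gamma=2C_g^{2/\alpha}$ and $\gamma=(2e\Gamma)^{-1}$. Choose $\ell>2t_0$ with $e^{-C_2\ell/3}<\gamma$. There is a piecewise constant path on $[0,\ell-2t_0]$ whose matrix $M_0=J^w$ satisfies $\|M_0\|_V\ge1/2$. Otherwise, by approximation, every $D\Psi^w(y)$ over this time would have norm at most $1/2$ on $V$. Lemma \ref{quot} would then give $r_{\ell-2t_0}\le r_0/2$, contradicting \eqref{r}.

Let $\nu$ be the law of $g(\theta')M_0g(\theta)$, where $\theta$ and $\theta'$ are independent and uniform on $\BB_r$. Two applications of \eqref{small} give
\begin{equation}\label{nu}
\int\Big(\frac{\|A\|\,\|A'\|}{\|AMA'\|}\Big)^\alpha\nu(\dd M)\le\Gamma^\alpha .
\end{equation}
Replacing $(F,\sigma)$ by $(\ell F,\ell^H\sigma)$ is a time change. It preserves $D_0$, $V$ and the sign of $\lambda_1$. \emph{We make this change and assume $\ell=1$.} All constants of Section \ref{s:prel}, as well as $C_*$, now refer to the new equation. A block $n$ is called \emph{contracting} if $\sup_{|z|\le D_0}\|D\Psi_n(z)\|\le\gamma$. By Lemma \ref{contract}, Lemma \ref{minor} applies with this $\gamma$.

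\begin{lemma}\label{minor2}
For every $\rho$ there is $c_\rho>0$ such that $\P^{x,e}((\sX,J^w)\in\cdot)\ge c_\rho\,\fu\otimes\nu$ for all $(x,e)\in\cK_\rho$.
\end{lemma}
\begin{proof}
For $\theta'\in\BB_r$ and $\theta\in\BB_{2r}$, take the piecewise constant path that produces $g(\theta')M_0g(\theta)$. Replace it by $u/h$ on $(1-h,1]$, where $|u|\le\rho'$, as in Lemma \ref{minor}. Use the chart $\chi(M)=g^{-1}(M_0^{-1}g(\theta')^{-1}M)$. By \eqref{intr}, if $h$ is small, then on a small $L^1$-ball around the corresponding input, $\chi(J^w)$ is defined, Lipschitz and within $r/2$ of $\theta$. In particular $\langle\chi(J^w)-y,\theta\rangle>0$ for $|\theta|=2r$ and $|y|\le r$. Apply Lemma \ref{cover} to $(-\sX,\chi(J^w))$, with parameter $(x,e,\theta')$ and variable $(u,\theta)$. Then average over $\theta'$.
\end{proof}

We now give each block a label $\xi_n\in\{\mathsf g,\mathsf c,\mathsf o\}$. If $(X_n,e_n)\notin\cK_R$, the label is $\mathsf o$. Otherwise, Lemmas \ref{minor} and \ref{minor2} and the Radon--Nikodym theorem provide functions $f_{\mathsf g},f_{\mathsf c}\in[0,1]$ of $(X_n,e_n,\beta_n)$ with the following properties, for a constant $p_0>0$. The function $f_{\mathsf c}$ vanishes on non-contracting blocks. Weighting the law of $\beta_n$ by $f_{\mathsf g}$ gives $(X_{n+1},J_n)$ the law $2p_0\,\fu\otimes\nu$, and weighting it by $f_{\mathsf c}$ gives $X_{n+1}$ the law $2p_0\,\fu$. We set $\xi_n=\mathsf g$ if $U_n'<f_{\mathsf g}/2$, $\xi_n=\mathsf c$ if $U'_n>1-f_{\mathsf c}/2$, and $\xi_n=\mathsf o$ otherwise. On $\{(X_n,e_n)\in\cK_R\}$ this gives
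\begin{equation}\label{labels}
\begin{split}
\P\big(\xi_n=\mathsf g,\ (X_{n+1},J_n)\in\cdot\mid\cY\vee\cF_n\big)&=p_0\,\fu\otimes\nu,\\
\P\big(\xi_n=\mathsf c,\ X_{n+1}\in\cdot\mid\cY\vee\cF_n\big)&=p_0\,\fu .
\end{split}
\end{equation}

Blocks labelled $\mathsf g$ or $\mathsf c$ are called \emph{regular}, and those labelled $\mathsf g$ are called \emph{generic}. The \emph{skeleton} is the $\sigma$-algebra generated by $\cY$, all $X_n$, the set of regular blocks, and the variables $(\beta_n,U_n')$ of the remaining blocks. The Markov property given $\cY$ and \eqref{labels} imply:
\begin{itemize}
\item[(S)] Given the skeleton, the variables $(\beta_n,U'_n)$ of the regular blocks are independent. Each such block has label $\mathsf g$ or $\mathsf c$ with probability $1/2$. Given the label $\mathsf g$, the matrix $J_n$ has law $\nu$. Given the label $\mathsf c$, the block is contracting.
\end{itemize}

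A \emph{start} is a fresh time $n$ with $\xi_n=\mathsf g$. Let $\gap(n)$ be the distance from $n$ to the first start in $[n,\infty)$. A fresh time $n$ has $(X_n,e_n)\in\cK_R$, so given $\cF_n$ it is a start with probability $p_0$. Lemma \ref{fresh} and Azuma's inequality give, for $n\ge t$,
\begin{equation}\label{starts}
\P_t\big([n,n+m)\text{ contains fewer than }p_0m/4\text{ starts}\big)\le C_pm^{-p}.
\end{equation}
In particular $\P_t(\gap(n)\ge m)\le C_pm^{-p}$.

\subsection{Products of derivatives}
For integers $i\le j\le k$ write
\[
J_{i,k}=J_{k-1}\cdots J_i,\qquad S(i,k)=\log\|J_{i,k}\|_V,\qquad\Delta(i,j,k)=S(i,j)+S(j,k)-S(i,k)\ge0.
\]
Moving either argument of $S$ by one changes $S$ by at most $\kappa$.

\begin{lemma}\label{defect}
For $i\le j\le k$, $j\ge t$ and $x\ge1$, we have $\P_t(\Delta(i,j,k)>x)\le C_px^{-p}$.
\end{lemma}
\begin{proof}
Let $n$ be the first generic block in $[j,\infty)$. If $n\ge k$, then $\Delta\le2\kappa(n-j)$. Otherwise
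\[
\Delta(i,j,k)\le2\kappa(n-j+1)+\log\frac{\|J_{n+1,k}\|_V\|J_{i,n}\|_V}{\|J_{n+1,k}J_nJ_{i,n}\|_V}.
\]
The first term is controlled by \eqref{starts}. For the second, condition on the skeleton, all labels and all other blocks. By (S) and \eqref{nu}, it has an exponential tail.
\end{proof}

We use two ways of marking blocks, both with $q_k=k^{-3/5}$ for $k\ge1$. In the \emph{forward marking with origin $a$}, block $a+k-1$ is marked if it is generic and $U_{a+k-1}\le q_k$, and we put $I_n=[a,a+n)$. In the \emph{backward marking}, block $-k$ is marked if it is generic and $U_{-k}\le q_k$, and we put $I_n=[-n,0)$.

Let $\sm(n)$ be the number of marked blocks in $I_n$. Removing them leaves $\sm(n)+1$ intervals, possibly empty, which we call \emph{pieces}. Let $\Pi(n)$ be the sum of $S$ over the pieces, and let $S(I_n)$ be the value of $S$ on the whole interval.

The \emph{modified system} is obtained by resampling each marked block, independently, from its conditional law given the skeleton and the label $\mathsf c$. This changes neither the points $X_n$ nor the unmarked blocks.

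\begin{lemma}\label{marks}
For both markings, with $t\le a$ in the forward case and $\P_t=\P$ in the backward case, the following hold.
\begin{itemize}
\item[1)] $\P_t\big(\Pi(n)>S(I_n)+\sm(n)\log\Gamma+x\big)\le e^{-\alpha x}$.
\item[2)] $\P_t(\sm(n)<n^{1/3})\le C_pn^{-p}$.
\item[3)] The joint law of the environment, the $X_n$ and the bridges in the modified system has a density with respect to the original law. This density is bounded in every $L^p$, $p<\infty$, uniformly in $a$.
\end{itemize}
\end{lemma}
\begin{proof}
1) Condition on the skeleton, the labels, the $U_k$, and all blocks except the marked ones in $I_n$. The marked matrices $M_1,M_2,\dots$ are then i.i.d.\ with law $\nu$. Let $A_0,A_1,\dots$ be the products over the pieces, and set $P_0=A_0$ and $P_i=A_iM_iP_{i-1}$. By \eqref{nu}, the ratio $(\|A_i\|_V\|P_{i-1}\|_V/\|P_i\|_V)^\alpha$ has conditional mean at most $\Gamma^\alpha$ given $M_1,\dots,M_{i-1}$. The product of these ratios is $\exp(\alpha(\Pi(n)-S(I_n)))$. Markov's inequality gives the claim.

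2) By \eqref{starts}, we may assume that $I_n$ contains at least $p_0n/4$ generic blocks. They are marked independently, each with probability at least $n^{-3/5}$. Since $2/5>1/3$, a Chernoff bound applies.

3) Given the skeleton, the modification replaces the label probabilities $(\frac12,\frac12)$ of a regular block by $(\frac{1-q_k}2,\frac{1+q_k}2)$, and keeps the blocks independent. So the density is a product of independent factors $1\pm q_k$ with mean one. Its $p$-th moment is at most $\exp(C_p\sum q_k^2)<\infty$.
\end{proof}

The last lemma of this section controls the nonlinear errors.

\begin{lemma}\label{duhamel}
Let $z_i,\dots,z_k\in V$ satisfy $|z_{j+1}-J_jz_j|\le C_*|z_j|^2$. Suppose that, for $i\le j<k$, we have $\Delta(i,j,k)\le\Delta_*$ and $|z_j|\le2\|J_{i,j}\|_V|z_i|$, and that
\begin{equation}\label{duh}
2C_*e^{\kappa+\Delta_*}\sum_{i\le j<k}|z_j|\le1.
\end{equation}
Then $|z_k|\le2\|J_{i,k}\|_V|z_i|$.
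\end{lemma}
\begin{proof}
We have $|z_k-J_{i,k}z_i|\le C_*\sum_j\|J_{j+1,k}\|_V|z_j|^2$. Moreover,
\[
\|J_{j+1,k}\|_V|z_j|\le2e^\kappa\|J_{j,k}\|_V\|J_{i,j}\|_V|z_i|\le2e^{\kappa+\Delta_*}\|J_{i,k}\|_V|z_i|.\qedhere
\]
\end{proof}

\section{Synchronization by noise}\label{s:sync}
\subsection{Trials}\label{s:trials}
Put $\eps=1/100$, and let $K\ge1$ be a constant to be fixed in Lemma \ref{chain}. For the forward marking with origin $a$, consider the following conditions at lag $n\ge1$:
\begin{itemize}
\item[(T1)] $\Delta(i,j,k)\le K+n^\eps$ for all $a\le i\le j\le k\le a+n$;
\item[(T2)] $\Pi(n)\le S(a,a+n)+\sm(n)\log\Gamma+K+n^\eps$;
\item[(T3)] $\sm(n)\ge n^{1/3}-K$;
\item[(L)] $S(a,a+n)\le K+n^{2\eps}$.
\end{itemize}
The first three hold with high probability. The last one may be very unlikely to hold for a long time.

\begin{definition}
The \emph{trial} of a start $t$ has origin $a=t+1$. Its length $\tau(t)\in[1,\infty]$ is the first lag at which one of the four conditions fails. We write $t^+$ for the first start in $[a+\tau(t),\infty)$, with $t^+=\infty$ if $\tau(t)=\infty$. The \emph{chain} of a start $s$ is given by $t_0=s$ and $t_{i+1}=t_i^+$. A start $t<0$ \emph{survives} if $t+1+\tau(t)>0$. The number of surviving starts in $[-n,0)$ is denoted by $\cN_n$.
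\end{definition}

The next two lemmas show that $S$ can decrease substantially only by producing many surviving starts.

\begin{lemma}\label{chain}
If $K$ is large enough, then for all $s\in\Z$ and $x\ge1$,
\[
\P\big(s\text{ is a start, and }S(s,t_i)\le-x\text{ for some finite }t_i\text{ in its chain}\big)\le C_px^{-p}.
\]
\end{lemma}
\begin{proof}
Let $\cF_t^+=\cF_t\vee\sigma(\xi_t)$. The $t_i$ are stopping times for this filtration. On the event that $t$ is a start, all bounds for $\P_t$ hold given $\cF_t^+$, up to a factor $1/p_0$. Fix such a $t\ge s$, put $a=t+1$, and define
\[
b=\sup_{n\ge1}\big(\kappa+\Delta(s,a,a+n)+\kappa\gap(a+n)-n^{2\eps}\big)_+ .
\]
By Lemma \ref{defect} and \eqref{starts}, all conditional moments of $b$ are bounded, uniformly in $s,t$ and $K$. Let $\tau'$ be the first lag at which one of (T1)--(T3) fails. By Lemmas \ref{defect} and \ref{marks}, the conditional probability of $\tau'=n$ is at most $C_p(K+n)^{-p}$. Here we use that (T3) can only fail for $n>K^3$.

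If $\tau=\tau(t)$ is finite, then
\[
S(s,t^+)-S(s,t)\ge S(a,a+\tau)-\tau^{2\eps}-b .
\]
If (L) fails at $\tau$, the right-hand side is at least $K-b$. Otherwise $\tau=\tau'$, and it is at least $-(\kappa+1)\tau'-b$. In both cases it is at least $K-\tilde b$, where
\[
\tilde b=b+\big(K+(\kappa+1)\tau'\big)\mathbf 1_{\tau'<\infty}.
\]
The conditional moments of $\tilde b$ are bounded uniformly in $K$. We fix $K$ so large that its conditional mean is at most $K-1$.

Put $G_i=\min\{K,S(s,t_{i+1})-S(s,t_i)\}$ if $t_{i+1}<\infty$, and $G_i=K$ otherwise. Then $G_i$ is $\cF^+_{t_{i+1}}$-measurable. Given $\cF^+_{t_i}$, it has mean at least one and bounded moments of all orders. Burkholder's inequality gives $\P(\sum_{i<k}G_i\le-x)\le C_pk^{p/2}(k+x)^{-p}$. We sum over $k$ and use that $S(s,t_k)\ge\sum_{i<k}G_i$ for finite $t_k$.
\end{proof}

\begin{lemma}\label{lower}
Almost surely, $S(-n,0)\ge-C(\cN_n+1)n^\eps$ for all large $n$.
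\end{lemma}
\begin{proof}
By the Borel--Cantelli lemma, almost surely the following hold for all large $n$. For arguments in $[-n,0]$ we have $\gap\le n^\eps$ and $\Delta\le n^\eps$. For every start $s\in[-n,0]$ and every finite $t_i$ in its chain, $S(s,t_i)\ge-n^\eps$.

Put $s_0=-n$. Given $s_k<0$, let $s$ be the first start in $[s_k,\infty)$. If $s\ge0$, put $s_{k+1}=0$. Otherwise let $t$ be the last negative element of the chain of $s$. If $t$ survives, put $s_{k+1}=t+1$. If it does not, then $0\le t^+\le n^\eps$, and we put $s_{k+1}=0$. In each case $S(s_k,s_{k+1})\ge-Cn^\eps$. Every step except possibly the last uses a new surviving start. So we reach $0$ in at most $\cN_n+1$ steps, and each concatenation of two intervals costs at most $n^\eps$.
\end{proof}

\subsection{A nontrivial attractor has a positive exponent}\label{s:pos}
The next lemma is the step in which the positivity and stationarity of $r_n$ are used against the linearized dynamics.

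\begin{lemma}\label{few}
Almost surely, $\cN_n\le n^{19\eps}$ for all large $n$.
\end{lemma}
\begin{proof}
\textbf{Step 1: in the modified system, a trial shrinks the attractor.}
Suppose that the four conditions with origin $a$ hold at all lags up to $N$. For $k\ge a$, let $r'_k$ be the supremum of $|\pi z|$ over the image of $\cA_a-X_a$ at time $k$ in the modified system. We claim that there is $\delta>0$, independent of $a$ and $N$, such that
\begin{equation}\label{shrink}
r_a\le\delta\quad\Longrightarrow\quad r'_{a+n}\le e^{-n^{1/4}}\quad\text{for }1\le n\le N.
\end{equation}
Let $z_k$ be the image under $\pi$ of a modified orbit starting in $\cA_a-X_a$. By Lemma \ref{quot}, each marked block multiplies $|z_k|$ by at most $\gamma$, and on unmarked blocks $|z_{k+1}-J_kz_k|\le C_*|z_k|^2$. We show by induction on $n$ that
\[
|z_{a+n}|\le2\|J_{i,a+n}\|_V|z_i|,
\]
where $i$ is the left endpoint of the last piece of $I_n$.

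Suppose this holds for all smaller lags, and let $i\le a+k<a+n$. Then $\sm(k)=\sm(n)$. Using (T2) and (L) at lag $k$, (T3) at lag $n$, and $2\gamma\Gamma=1/e$, we obtain
\begin{equation}\label{ind}
|z_{a+k}|\le2(2\gamma)^{\sm(n)}e^{\Pi(k)}r_a\le2r_a\exp\big(3K+2n^{2\eps}-n^{1/3}\big).
\end{equation}
By (T1) we can take $\Delta_*=K+n^\eps$ in Lemma \ref{duhamel}. If $\delta$ is small, \eqref{duh} then holds for every $n$, which closes the induction. Now \eqref{ind} also holds for $k=n$. This gives \eqref{shrink}, after decreasing $\delta$ if necessary.

Fix $n_0\ge1$ with $\gamma^{n_0}D_0\le\delta$. For large $n$ put $\Lambda=n^{4\eps}$.

\textbf{Step 2: survival from a large attractor is rare.}
Let $t\in[-n,-2]$, and put $a=t+1$, $N=-a$ and $s=a-n_0$. We claim that
\begin{equation}\label{rare}
\P\big(t\text{ is a surviving start},\ r_s\ge e^{-\Lambda}\big)\le C(\Lambda^4/N)^{1-\eps}.
\end{equation}
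Let $\mathcal T$ be the event that the four conditions with origin $a$ hold at all lags up to $N$. It is determined by $\cY$, $X_a$ and $(\beta_k,U_k,U_k')_{k\ge a}$. So $\P(\mathcal T\mid\cY\vee\cF_a)=\phi(X_a)$ for a $\cY$-measurable random function $\phi$.

If $t$ is fresh, the definition of $Z_t$ gives $|X_s|\le\rho$ and $[e_k]\le\rho$ for $s\le k\le t$, where $\rho=R\vartheta^{-n_0}$. Let $\mathcal D$ be the event that these bounds hold and $r_s\ge e^{-\Lambda}$. It belongs to $\cY\vee\cF_s$. By \eqref{labels}, the left-hand side of \eqref{rare} is at most
\[
\P(\mathcal D,\ \xi_t=\mathsf g,\ \mathcal T)\le\E\Big[\mathbf 1_{\mathcal D}\int\phi\,\dd\fu\Big].
\]
Let $\mathcal C$ be the event that the blocks $s,\dots,t$ are all contracting. Applying Lemma \ref{minor} successively to these $n_0$ blocks gives
\[
\P(\mathcal D\cap\mathcal C\cap\mathcal T)\ge c_\rho^{n_0}\,\E\Big[\mathbf 1_{\mathcal D}\int\phi\,\dd\fu\Big].
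\]
On $\mathcal C$ we have $r_a\le\delta$. So by Step 1, on $\mathcal D\cap\mathcal C\cap\mathcal T$ the modified system realizes the event
\[
E_s=\{r_s\ge e^{-\Lambda}\}\cap\{r_k<e^{-\Lambda}\text{ for }s+n_0+\Lambda^4<k\le s+n_0+N\}.
\]
Lemma \ref{marks}.3) and H\"older's inequality give $\P(\mathcal D\cap\mathcal C\cap\mathcal T)\le C\,\P(E_s)^{1-\eps}$.

Keep $N$ and $\Lambda$ fixed and let $s$ vary. If $E_s$ and $E_{s'}$ both occur and $0<s'-s\le N$, then $s'-s\le n_0+\Lambda^4$. So among $N$ consecutive events $E_s$, at most $n_0+\Lambda^4+1$ occur. Since $(r_k)$ is stationary, $\P(E_s)\le(n_0+\Lambda^4+1)/N$. This proves \eqref{rare}.

\textbf{Step 3: survival from a small attractor is eventually impossible.}
Suppose that $t\in[-n,0)$ is a surviving start with $r_s<e^{-\Lambda}$, where $a$ and $s$ are as above. Then $r_a\le e^{\kappa n_0-\Lambda}$. We apply Lemma \ref{duhamel} inductively in the original system, with $i=a$. By (T1) and (L), the left-hand side of \eqref{duh} is at most $Cn\exp(2n^{2\eps}-\Lambda)$, which is less than one for large $n$. Hence
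\[
r_0\le2e^{K+n^{2\eps}}r_a\le e^{-\Lambda/2}.
\]
Since $r_0>0$ almost surely, this is impossible for all large $n$.

By \eqref{rare}, the expected number of surviving starts in $[-n,0)$ with $r_s\ge e^{-\Lambda}$ is at most $1+C\sum_{N\le n}(\Lambda^4/N)^{1-\eps}\le Cn^{17\eps}$. Markov's inequality, the Borel--Cantelli lemma and Step 3 show that $\cN_n\le n^{18\eps}$ for all large powers $n$ of two. Since $\cN_n$ is nondecreasing, the lemma follows.
\end{proof}

\begin{proposition}\label{positive}
If the attractor is not almost surely a point, then $\lambda_1>0$.
\end{proposition}
\begin{proof}
By Lemmas \ref{lower} and \ref{few}, almost surely
\begin{equation}\label{quarter}
S(-n,0)\ge-n^{1/4}\quad\text{for all large }n.
\end{equation}
Now use the backward marking, and let $S'$ be the analogue of $S$ in the modified system. By Lemma \ref{marks}.3), $S'$ also satisfies \eqref{quarter} almost surely. By the other parts of Lemma \ref{marks} and the Borel--Cantelli lemma, for all large $n$,
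\[
S'(-n,0)\le\Pi(n)+\sm(n)\log\gamma\le S(-n,0)+n^\eps+\sm(n)\log(\gamma\Gamma)\le S(-n,0)+n^\eps-n^{1/3}.
\]
Therefore, almost surely,
\begin{equation}\label{third}
S(-n,0)\ge n^{1/3}/2\quad\text{for all large }n.
\end{equation}

It remains to turn this into linear growth. For integers $t\le T$ and $n_1\ge1$, consider the events
\[
P_t=\{S(t-n,t)\ge n^{1/3}/2\ \ \forall n\ge n_1\},\qquad P'_{t,T}=\{\Delta(t-n,t,T)\le n^{1/4}\ \ \forall n\ge n_1\}.
\]
By \eqref{third}, stationarity and Lemma \ref{defect}, we can fix $n_1$ such that each has probability at least $3/4$, for all $t\le T$. We also require $n^{1/3}/2-n^{1/4}\ge1$ for $n\ge n_1$. Call $t$ \emph{useful} if both events occur. In that case
\[
S(s,T)\ge S(t,T)+1\quad\text{for all }s\le t-n_1.
\]
Each $t$ is useful with probability at least $1/2$. So with probability at least $1/3$, at least a quarter of the times in $[n_1,T]$ are useful. With probability at least $1/12$, the event $P_T$ occurs as well, and then $S(t,T)\ge-\kappa n_1$ for all $t\le T$. Passing along an $n_1$-separated set of useful times, we get
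\[
\P\big(S(0,T)\ge T/(4n_1)-C\big)\ge1/12\quad\text{for all large }T.
\]
Since $S(0,T)\le\log\|D\Phi_{0,T}(X_0)\|$, we conclude that $\lambda_1\ge1/(4n_1)$.
\end{proof}

\subsection{A positive exponent excludes weak synchronization}
We now drop the standing hypothesis of Section \ref{s:blocks}. Only Section \ref{s:prel} is used in the next proof.

\begin{proposition}\label{converse}
If (c) or (d) holds, then $\lambda_1\le0$.
\end{proposition}
\begin{proof}
Let $\mathcal G$ be generated by all $e_k$ and by the $\beta_k$ with $k\ge1$. The maps $\Phi_{1,n}$ are $\mathcal G$-measurable. Let $\Q$ be the law of a pair $(\omega,x)$, where $\omega$ has law $\P(\cdot\mid(X_0,e_0)\in\cK_\rho)$ for a large $\rho$, and $x$ is independent with law $\fu$. By Lemma \ref{minor}, with any $w^0$ and a large $\gamma$,
\begin{equation}\label{dom}
\E_\Q f\le C\,\E f(\cdot,X_1)\quad\text{for all $\mathcal G\otimes\mathrm{Borel}$-measurable }f\ge0.
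\end{equation}
There are $\mathcal G$-measurable $b_n$ such that
\begin{equation}\label{conv}
\Phi_{1,n}(x)-b_n\to0\quad\text{in $\Q$-probability.}
\end{equation}
Under (d), take $b_n=\Phi_{1,n}(0)$. Under (c), $X_0$ is an integrable function of the noise. Then $b_n=\E[X_n\mid\mathcal G]$ satisfies $\E|X_n-b_n|\to0$ by stationarity and martingale convergence, and \eqref{dom} gives \eqref{conv}.

Suppose that $\lambda=\lambda_1>0$, and put $h=\lambda/10$. Let $M_{i,k}$ be the derivative of $\Phi_{i,k}$ at $\Phi_{1,i}(x)$. By Oseledets' theorem, Fubini's theorem and \eqref{dom}, there is a unit vector $v$ such that $u_n=M_{1,n}v$ satisfies $n^{-1}\log|u_n|\to\lambda$, $\Q$-almost surely. The sequence $\log|u_n|-(\lambda-h)n$ grows at rate $h$ and has increments at most $\kappa$. So its record times have lower density at least $h/\kappa$. At a record time $n$,
\begin{equation}\label{pliss}
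|u_{n-k}|\le e^{-(\lambda-h)k}|u_n|,\qquad0\le k<n.
\end{equation}
Next, choose $N$ with $\E\log\|J_{0,N}\|\le N(\lambda+h/2)$. Subadditivity and Birkhoff's theorem for the time-$N$ shift show that $\sup_{0\le j\le k}\|J_{-k,-j}\|e^{-\lambda(k-j)-hk}<\infty$ almost surely. By \eqref{dom}, for large $K'$ and every $n$, the bound
\begin{equation}\label{temp}
\|M_{n-k,n-j}\|\le K'e^{\lambda(k-j)+hk},\qquad0\le j\le k<n,
\end{equation}
fails with $\Q$-probability at most $h/(2\kappa)$. So the event $H_n$ that \eqref{pliss} and \eqref{temp} both hold satisfies $\limsup_n\Q(H_n)>0$.

On $H_n$, put $z_k=\Phi_{1,k}(x+sv)-\Phi_{1,k}(x)$ and $y=s|u_n|$ for $s>0$. We claim that there is a constant $y_0>0$ such that, if $y\le y_0$,
\[
|z_{n-j}-su_{n-j}|\le\tfrac1{10}\,y\,e^{-(\lambda-h)j},\qquad0\le j<n.
\]
For $j=n-1$ the left-hand side is zero. If the claim holds for all $k>j$, then $|z_{n-k}|\le2ye^{-(\lambda-h)k}$ for these $k$. By variation of constants, the left-hand side is then at most
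\[
C\sum_{k>j}K'e^{\lambda(k-j)+hk}\,y^2e^{-2(\lambda-h)k}\le C'y^2e^{-\lambda j}.
\]
This proves the claim with $y_0=1/(10C')$.

Put $s_n=y_0/|u_n|$. On $H_n$ we have $s_n\le y_0e^{-(\lambda-h)(n-1)}$, and $|z_n|>\frac25y_0$ for all $s\in[s_n/2,s_n]$. Let $f_n$ be the indicator function of $\{x\in\BB_1:|\Phi_{1,n}(x)-b_n|\ge y_0/5\}$. On $H_n$, unless $x$ is within $s_n$ of $\partial\BB_1$, either $f_n(x)=1$ or $f_n(x+sv)=1$ for all $s\in[s_n/2,s_n]$. The Hardy--Littlewood maximal inequality on the lines parallel to $v$ gives $\Q(H_n)\le C\,\E_\Q f_n+o(1)$. This tends to zero by \eqref{conv}, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{positive} shows that (a) implies (b). Since $X_0\in\cA_0$, (b) implies (c). Since $\Phi_{0,t}$ and $\Phi_{-t,0}$ have the same law, (b) also implies (d). By Proposition \ref{converse}, each of (c) and (d) implies (a).
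\end{proof}

\section{Applications}\label{s:app}
Under Assumption \ref{ass}, Theorem \ref{main} upgrades the large noise result of \cite[Section 5]{BG26} to the collapse of the whole attractor, and shows that the mass condition used there is not needed. We now show that all three signs of $\lambda_1$ occur in one explicit family.

\begin{theorem}\label{example}
Let $d=2$ and $F_\eta(x)=-\eta x+\mathsf b(x)$, where $\mathsf b(x)=(\sin x_2,\sin x_1)$. For every $H\in(0,1)$ and every invertible $\sigma$, the exponent $\lambda_1(\eta)$ is continuous on $(0,2]$, positive for small $\eta$ and negative for $\eta>1$. Consequently $\eta_*=\sup\{\eta:\lambda_1(\eta)>0\}$ satisfies $\lambda_1(\eta_*)=0$. The attractor is a point for $\eta=\eta_*$, while weak synchronization fails for values $\eta<\eta_*$ arbitrarily close to $\eta_*$.
\end{theorem}
\begin{proof}
Assumption \ref{ass} holds because $\mathsf b$ and its derivatives are bounded. Since $\|D\mathsf b\|\le1$, we have $\lambda_1(\eta)\le1-\eta$. For paths on $[0,1]$, the matrix $\hat J^w=e^\eta J^w$ lies in $SL_2(\R)$.

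\textbf{Step 1: a minorization that is uniform in $\eta$.}
At the points $(\frac\pi2,0)$ and $(0,\frac\pi2)$, the matrix $D\mathsf b$ equals the elementary matrices $E_{12}$ and $E_{21}$. At the four points $(\pm\frac\pi2,\pm\frac\pi2)$ it vanishes, and $\mathsf b$ takes the four values $(\pm1,\pm1)$. The map
\[
g(\theta)=e^{\theta_3E_{12}}e^{\theta_2E_{21}}e^{\theta_1E_{12}}
\]
is a chart of $SL_2(\R)$ near $\theta^*=(\frac1{10},\frac1{10},\frac1{10})$. Let $\nu$ be the image under $g$ of the uniform law on a small ball around $\theta^*$. As in Lemma \ref{chart}, it satisfies \eqref{nu} for $V=\C^2$ and some $\alpha,\Gamma$.

We claim that for every $\rho$ there is $c_\rho>0$, independent of $\eta\in(0,2]$, with the following property. If $|\eta x|\le\rho$ and $[e]\le\rho$, then the law of $(\sX,\hat J^w)$ under $\P^{x,e}$ dominates $c_\rho\,\fu_{x,e}\otimes\nu$, where $\fu_{x,e}$ is the uniform law on a ball of radius $1/10$ depending on $(x,e,\eta)$.

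Translating by a vector $y\in2\pi\Z^2$ amounts to adding $-\eta t\sigma^{-1}y$ to $e(t)$. So we may assume that $(x,e)$ lies in a compact set that does not depend on $\eta$. For $\theta$ near $\theta^*$ and $|u|\le1/5$, let $w$ spend the times $\theta_1,\theta_2,\theta_3$ at the first two points, so as to produce $g(\theta)$. Distribute the remaining time over the four other points, continuously in $(u,\theta)$, so that $\int_0^1\mathsf b(w)=u$. Finally, replace $w$ on $(1-h,1]$ by the constant that makes $\int_0^1w=0$. Then
\[
\sX=x+\sigma e(1)+u+O(h),\qquad\hat J^w=g(\theta)+O(h).
\]
The claim follows from Lemma \ref{cover}, with $\eta\in[0,2]$ included in the parameter.

We use this bound to define generic blocks as in \eqref{labels}, with $\fu_{x,e}$ in place of $\fu$ and without the label $\mathsf c$. Given the skeleton, the matrices $\hat J_n$ of the generic blocks are i.i.d.\ with law $\nu$.

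\textbf{Step 2: continuity.}
The proofs of Lemmas \ref{fresh} and \ref{defect} use only the generic blocks, and their constants are locally uniform in $\eta\in(0,2]$. So $a_n(\eta)=\E\log\|J_{0,n}\|$ satisfies $a_n+a_m-C\le a_{n+m}\le a_n+a_m$. Hence $|\lambda_1-a_n/n|\le C/n$, locally uniformly in $\eta$. The invariant measures are tight, and the Feller semigroup depends continuously on $\eta$. By uniqueness, the invariant measure depends weakly continuously on $\eta$. Thus each $a_n$ is continuous, and so is $\lambda_1$.

\textbf{Step 3: positivity.}
Let $O$ be the stationary solution of $\dd O=-O\,\dd t+\sigma\,\dd B$. Then
\[
X_0=O_0+\int_{-\infty}^0e^{\eta s}\big((1-\eta)O_s+\mathsf b(X_s)\big)\dd s,
\]
so $\E|\eta X_0|$ is bounded uniformly in $\eta$. Choose $\rho$ such that $|\eta X_0|\le\rho$ and $[e_0]\le\rho$ hold with probability at least $1/2$. Using Step 1 with this $\rho$, each block is generic with probability at least some $p_1>0$ that does not depend on $\eta$.

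Let $T_Mf=f\circ M^{-1}$ be the unitary representation of $SL_2(\R)$ on $L^2(\R^2)$. It has no almost invariant vectors, because the stabilizer of a nonzero vector is amenable and $SL_2(\R)$ is not. As $\nu$ is absolutely continuous, it follows that $\zeta=\|\int T_M\,\nu(\dd M)\|<1$; see \cite[Appendices F and G]{BHV08}. For the normalized indicator function $f$ of $\BB_1$, we have $\langle T_Mf,f\rangle\ge1/\|M\|$. If $N_n$ is the number of generic blocks in $[0,n)$, we obtain
\[
\E\big[\|\hat J_{n-1}\cdots\hat J_0\|^{-1}\mid\text{skeleton}\big]\le\zeta^{N_n}.
\]
Jensen's inequality gives $\lambda_1(\eta)\ge-\eta+p_1\log(1/\zeta)$, which is positive for small $\eta$. The remaining assertions follow from continuity and Theorem \ref{main}.
\end{proof}

\section{Conclusion and Outlook}\label{s:out}
Under Assumption \ref{ass}, weak and strong synchronization by fractional noise coincide, and both hold exactly when $\lambda_1\le0$. The following questions remain open.
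\begin{itemize}
\item (Superlinear drifts) We used bounds on $DF$ and $D^2F$ throughout. The double-well drift $x-|x|^2x$ is therefore covered only after a modification at infinity, such as the one in \cite[Section 5]{BG26}.
\item (The sign of $\lambda_1$) Theorem \ref{main} reduces synchronization to the sign of one number, but does not compute it. We do not know this sign for double wells in dimension $d\ge2$ at small or moderate noise when $H\neq1/2$.
\item (Critical rates) Our argument gives no rate of synchronization at $\lambda_1=0$. It would be interesting to know how this rate depends on $H$.
\end{itemize}

\appendix
\section{A minorization lemma}\label{s:appendix}
\begin{lemma}\label{cover}
Let $\mathcal P$ be a compact metric space, let $\Theta\subset\R^k$ be a product of closed balls $\Theta_i$ centred at the origin, and let $D\subset\R^k$ be a Borel set. Let $(y,\theta)\mapsto b_{y,\theta}$ be a continuous map from $\mathcal P\times\Theta$ to $L^1[0,1]$, and let $\delta>0$. Write $N_{y,\theta}$ for the open $\delta$-ball around $b_{y,\theta}$, and put $N_y=\bigcup_\theta N_{y,\theta}$. Suppose that the maps $O_y:N_y\to\R^k$ are Lipschitz on each $N_{y,\theta}$, with a common constant, and that
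\[
\langle(O_y(b)-z)_i,\theta_i\rangle>0\quad\text{whenever }b\in N_{y,\theta},\ z\in D,\ \theta_i\in\partial\Theta_i.
\]
Then there is $c>0$ such that, for all $y\in\mathcal P$ and all Borel sets $E\subset D$,
\[
\P\big(\beta_0\in N_y,\ O_y(\beta_0)\in E\big)\ge c\operatorname{Leb}(E).
\]
\end{lemma}
\begin{proof}
Let $Q$ be the covariance operator of $\beta_0$ on $L^2[0,1]$. If $Q\varphi=0$, then $\varphi$ is orthogonal to $\psi((\cdot-u)/r)$ for all $(u,r)\in T_0$, so $\varphi=0$ by Lebesgue's differentiation theorem. Thus the range of $Q$ is dense in $L^2$, and hence in $L^1$.

Using a Lipschitz partition of unity on $\mathcal P\times\Theta$, we find $h_{y,\theta}=Q\varphi_{y,\theta}$ with $\|h_{y,\theta}-b_{y,\theta}\|_{L^1}\le\delta/3$, where $\varphi_{y,\theta}$ is bounded in $L^2$ and uniformly Lipschitz in $\theta$. The event $\Omega_0=\{\|\beta_0\|_{L^2}\le\delta/3\}$ has positive probability. The Cameron--Martin formula gives, with $c_1>0$ independent of $(y,\theta)$,
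\begin{equation}\label{CM}
\P\big(\beta_0\in N_y,\ O_y(\beta_0)\in E\big)\ge c_1\,\P\big(\Omega_0,\ O_y(\beta_0+h_{y,\theta})\in E\big).
\end{equation}

On $\Omega_0$, the map $f(\theta)=O_y(\beta_0+h_{y,\theta})$ is Lipschitz on $\Theta$, with a deterministic constant $L$. Let $z\in D$. By Brouwer's theorem, the composition of $\theta\mapsto\theta-(f(\theta)-z)$ with the nearest point projection onto $\Theta$ has a fixed point. At this point $z-f(\theta)$ is an outer normal vector of $\Theta$, and the boundary condition forces it to vanish. So $f(\Theta)\supset D$, and therefore $\operatorname{Leb}(E)\le L^k\operatorname{Leb}(f^{-1}(E))$. Integrating \eqref{CM} over $\theta\in\Theta$ completes the proof.
\end{proof}

\begin{thebibliography}{GHL25}
\bibitem[AD13]{AD13} F.~Aurzada and S.~Dereich. Universality of the asymptotics of the one-sided exit problem for integrated processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013).
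\bibitem[AS04]{AS04} A.~Agrachev and Yu.~Sachkov. \emph{Control Theory from the Geometric Viewpoint}. Springer, 2004.
\bibitem[Bax91]{Bax91} P.~Baxendale. Statistical equilibrium and two-point motion for a stochastic flow of diffeomorphisms. In \emph{Spatial Stochastic Processes}, Progr. Probab. 19, Birkh\"auser, 1991.
\bibitem[BG25]{BG25} A.~Blessing Neam\c tu and M.~Ghani Varzaneh. On the negativity of the top Lyapunov exponent for stochastic differential equations driven by fractional Brownian motion. arXiv:2510.11531.
\bibitem[BG26]{BG26} A.~Blessing Neam\c tu and M.~Ghani Varzaneh. Synchronization by noise for stochastic differential equations driven by fractional Brownian motion. arXiv:2603.12774.
\bibitem[BHV08]{BHV08} B.~Bekka, P.~de la Harpe and A.~Valette. \emph{Kazhdan's Property (T)}. Cambridge University Press, 2008.
\bibitem[CGS16]{CGS16} M.~Cranston, B.~Gess and M.~Scheutzow. Weak synchronization for isotropic flows. \emph{Discrete Contin. Dyn. Syst. Ser. B} 21 (2016).
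\bibitem[FGS17]{FGS17} F.~Flandoli, B.~Gess and M.~Scheutzow. Synchronization by noise. \emph{Probab. Theory Related Fields} 168 (2017).
\bibitem[GHL25]{GHL25} V.~Goverse, A.~J.~Homburg and J.~Lamb. Intermittent two-point dynamics at the transition to chaos for random circle endomorphisms. arXiv:2503.08244.
\bibitem[Gol20]{Gol20} I.~Goldsheid. Exponential growth of products of non-stationary Markov-dependent matrices. arXiv:2008.11050.
\bibitem[Hai05]{Hai05} M.~Hairer. Ergodicity of stochastic differential equations driven by fractional Brownian motion. \emph{Ann. Probab.} 33 (2005).
\bibitem[Hum72]{Hum72} J.~Humphreys. \emph{Introduction to Lie Algebras and Representation Theory}. Springer, 1972.
\bibitem[Kes75]{Kes75} H.~Kesten. Sums of stationary sequences cannot grow slower than linearly. \emph{Proc. Amer. Math. Soc.} 49 (1975).
\bibitem[LY88]{LY88} F.~Ledrappier and L.-S.~Young. Entropy formula for random transformations. \emph{Probab. Theory Related Fields} 80 (1988).
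\bibitem[New14]{New14} J.~Newman. Necessary and sufficient conditions for stable synchronisation in random dynamical systems. arXiv:1408.5599.
\bibitem[Num78]{Num78} E.~Nummelin. A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete} 43 (1978).
\bibitem[SV17]{SV17} M.~Scheutzow and I.~Vorkastner. Synchronization, Lyapunov exponents and stable manifolds for random dynamical systems. arXiv:1701.06853.
\bibitem[Vir79]{Vir79} A.~D.~Virtser. On products of random matrices and operators. \emph{Theory Probab. Appl.} 24 (1979).
\end{thebibliography}

\end{document}
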